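# Preserving Souslin trees by a finite-injury argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mildenberger and Shelah proved that forcings with the game property $\mathrm{Pr}^2_S$ are $(T,Y,S)$-preserving, and that $(T,Y,S)$-preservation passes to countable support iterations. Hence many such iterations preserve Souslin trees. We derive both theorems from one elementary density lemma. For an iteration, we define the generic condition explicitly, each coordinate separately, and check it by a short finite-injury argument. No iteration theorem is assumed, and preservation of properness is the special case $Y=\emptyset$. We also correct one clause of the original statement.

## 1. Introduction

### Definitions

We write $q\le p$ when $q$ is stronger than $p$. Fix a normal $\omega_1$-tree $T$ and sets $Y\subseteq T$ and $S\subseteq\omega_1$. Throughout, $\omega_1$ means $\omega_1^V$. When $T$ is used as a forcing, higher nodes are stronger. Its $\delta$-th level is $T_\delta$, and $b_t=\{s:s<_Tt\}$.

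A *model* is a countable $N\prec H(\chi)$, with $\chi$ large and regular, that contains $T$, $Y$, $S$, the forcing under discussion, and any further parameter fixed in advance. As usual, the choice of $\chi$ and of this parameter is immaterial.

We use two basic facts [Sh, III §2]. If $G$ is $P$-generic over $V$, then:

- $N[G]\prec H(\chi)^{V[G]}$;
- $N[G]\cap V=N$ if and only if $G\cap N$ meets every dense open subset of $P$ that belongs to $N$.

A model $N$ is **good** if $\delta=N\cap\omega_1\in S$ and, for every $t\in Y\cap T_\delta$, the branch $b_t$ meets every dense open subset of $T$ that belongs to $N$. A generic filter $G$ is **good for $N$** if $N[G]\cap V=N$ and $N[G]$ is good.

A forcing $P$ is **$(T,Y,S)$-preserving**, or just *preserving*, if for every good $N$ and every $p\in P\cap N$, some $q\le p$ forces that $\dot G$ is good for $N$. This is [MS, Definition 1.16].

The property $\mathrm{Pr}^2_S(P)$ of [MS, Definitions 1.1 and 1.3] says the following. For every model $N$ with $N\cap\omega_1\in S$ and every $p\in P\cap N$, player COM has a winning strategy in this game:

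- In round $n$, COM plays a finite nonempty sequence of conditions $p_{n,\ell}\in P\cap N$. INC replies with conditions $q_{n,\ell}\le p_{n,\ell}$ in $P\cap N$.
- COM wins if, for every infinite $u\subseteq\omega$, some $q\le p$ forces that for infinitely many $n\in u$ some $q_{n,\ell}$ lies in $\dot G$.

### The theorem

**Theorem 1.**

**(A)** If $\mathrm{Pr}^2_S(P)$, then $P$ is $(T,Y,S)$-preserving.

**(B)** Let $\langle P_\alpha,\dot Q_\beta:\alpha\le\gamma,\ \beta<\gamma\rangle$ be a countable support iteration in which every $\dot Q_\beta$ is forced to be $(T,Y,S)$-preserving. Then $P_\gamma$ is $(T,Y,S)$-preserving.

**(C)** Let $T$ be Souslin and $S$ stationary. Then $T$ remains Souslin after any countable support iteration in which each iterand is forced either to satisfy $\mathrm{Pr}^2_S$, or to be proper and keep $T$ Souslin.

Part (A) is [MS, Theorem 1.17], and (B) is the iteration theorem [MS, Theorem 4.2]. Part (C) contains [MS, Corollary 1.18 and Theorem 4.1].

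Theorem 4.2 of [MS] has an additional clause, that $T$ remains "$(Y,S)$-proper". For $Y=T$ this amounts to the preservation of Souslinity. For general $Y$ the clause is false as printed. Section 5 gives the correct version and a counterexample.

### Previous proofs

Abraham and Shelah [AS, §3] and Miyamoto [Mi] proved that a countable support iteration of proper forcings preserves a Souslin tree if each iterand does. Their proofs are the simplest I know, and Miyamoto's is still the one invoked in current work such as [Ho].

These proofs rest on the Proper Iteration Lemma or a version of it for trees. That lemma concerns two ordinals $\alpha<\beta$, a generic condition in $P_\alpha$, and a $P_\alpha$-name for a member of $P_\beta\cap N$. It is proved by transfinite induction. At each limit stage, a further recursion along a cofinal sequence builds generic conditions together with new names for conditions.

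The general statement (B) goes back to Shelah [Sh, XVIII §3]. In [MS, §4] it is proved by coding the tree into a family of relations and applying an abstract preservation theorem, "Case A".

### What is new

The main contribution is the proof of (B) in Section 3. It needs no iteration lemma, no strengthened induction hypothesis, no cofinal sequences and no coding by relations. Each coordinate of the generic condition is defined without reference to its other coordinates. One induction, inside a single generic extension, then verifies the condition.

Taking $Y=\emptyset$ and $S=\omega_1$ gives Shelah's theorem that countable support iterations preserve properness. That theorem is thus a consequence of the argument and is not used in it. I have not found this construction in the literature.

The use of dense subsets of $P\times T$ follows Miyamoto [Mi]. Meeting countably many dense subsets of $P\cap N$ is the idea behind Shelah's strong properness [Sh, IX]. Scheduling the coordinates in order type $\omega$ is familiar from fusion arguments [Ba]. In (A), INC plays as in [MS], and the saving is that Lemma 2 replaces the bookkeeping.

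The abstract Case A theorem and the separate criterion for nep forcing in [MS, §3] are neither used nor reproved.

## 2. A density lemma and the proof of (A)

Fix a forcing $P$ and a good model $N$, and put $\delta=N\cap\omega_1$. Let
$$\mathcal B=\{b_t:t\in Y\cap T_\delta\}\cup\{T\cap N\}.$$
This is a countable family of subsets of $N$. A **test** is a set of the form
$$D[b]=\{r\in P\cap N:\ (r,s)\in D\text{ for some }s\in b\},$$
where $b\in\mathcal B$ and $D\in N$ is dense open in $P\times T$. There are countably many tests, and each is open in $P\cap N$. List them as $D_0,D_1,\dots$.

A *projection* $\pi:P\to R$ is an order-preserving map with $\pi(1)=1$ such that, whenever $u\le\pi(r)$, some $r'\le r$ has $\pi(r')\le u$. We need only three examples: the map onto the trivial forcing, the identity, and the restriction maps of an iteration.

**Lemma 2.** Let $\pi:P\to R$ be a projection in $N$, let $H$ be $R$-generic over $V$, and put $A=\{r\in P\cap N:\pi(r)\in H\}$.

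(a) If $H$ is good for $N$, then for each $n$, every $r\in A$ has an extension in $A\cap D_n$.

(b) If $A$ meets every test, then $H$ is good for $N$.

*Proof.* (a) Write $D_n=D[b]$, and let
$$E=\{s\in T:\ (r',s)\in D\text{ for some }r'\le r\text{ with }\pi(r')\in H\}\in N[H].$$
For each $s_0\in T$, the set $\{\pi(r'):(r',s)\in D,\ (r',s)\le(r,s_0)\}$ is dense below $\pi(r)$, so it meets $H$. Hence $E$ is dense, and it is clearly open.

Choose $s\in b\cap E$, using the goodness of $N[H]$ if $b=b_t$ and elementarity if $b=T\cap N$. Since $s\in N$, there is a witness $r'$ for $s\in E$ in $N[H]\cap V=N$. Then $r'\le r$ and $r'\in A\cap D[b]$.

(b) Let $C\in N$ be dense open in $R$, and put $D=\pi^{-1}[C]\times T$. Since $A$ meets $D[T\cap N]$, the filter $H$ meets $C\cap N$. Thus $N[H]\cap V=N$.

Now let $E\in N[H]$ be dense open in $T$. Choose a name $\dot E\in N$ for it that is forced to be dense open. Then $D=\{(r,s):\pi(r)\Vdash s\in\dot E\}$ is dense open and belongs to $N$. For each $t\in Y\cap T_\delta$, the set $A$ meets $D[b_t]$, so $b_t$ meets $E$. ∎

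**Proof of (A).** Let $N$ be good and $p\in P\cap N$. By Lemma 2(a) with $R$ trivial, every test is dense in $P\cap N$. So INC can answer COM's winning strategy by choosing every $q_{n,\ell}$ in $D_0\cap\dots\cap D_n$. The winning condition for $u=\omega$ gives $q\le p$ forcing that $\dot G$ meets every test. By Lemma 2(b) with $\pi$ the identity, $q$ forces that $\dot G$ is good for $N$. ∎

## 3. Proof of (B)

Let $P=P_\gamma$. For a generic $G\subseteq P$, write $G_\alpha$ and $G(\alpha)$ for the induced filters on $P_\alpha$ and $Q_\alpha$. We identify a name $r(\alpha)$ with its value in $V[G_\alpha]$. Recall that
$$r{\restriction}\alpha\in G_\alpha\iff r(\beta)\in G(\beta)\text{ for all }\beta<\alpha. \tag{0}$$
For the nontrivial direction, suppose $u\in P_\alpha$ forces the right side. Then each $u{\restriction}\beta$ forces $u(\beta)$ and $r(\beta)$ to be compatible. Names for common extensions, chosen on the union of the two supports, give a condition below both $u$ and $r{\restriction}\alpha$. The same holds for every extension of $u$, so $u$ forces the left side.

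Let $N$ be a good model containing the iteration and a sequence of names for the parameters witnessing that the iterands are preserving. Let $p\in P\cap N$. Fix in $V$:

- the list $D_0,D_1,\dots$ of tests for $P$ and $N$;
- a well-ordering of $P\cap N$, to which the word "first" refers;
- an injection $e:N\cap\gamma\to\omega$.

At each stage $\alpha$ we shall guess a descending sequence through the tests. Coordinate $\alpha$ protects the terms with index at most $e(\alpha)$, so only finitely many coordinates can injure any given term.

### The guesses

For $\alpha\in N$ with $\alpha\le\gamma$, work in $V[G_\alpha]$ and put
$$A_\alpha=\{r\in P\cap N:r{\restriction}\alpha\in G_\alpha\}.$$
These sets decrease with $\alpha$, and each is closed under weakening within $P\cap N$. Put $p^\alpha_{-1}=p$, and let
$$p^\alpha_n=\text{the first }r\in A_\alpha\cap D_n\text{ such that }r\le p^\alpha_{n-1},$$
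stopping if there is none. Say that $\alpha$ **succeeds** if $p^\alpha_n$ is defined for all $n$. Lemma 2, applied to $r\mapsto r{\restriction}\alpha$, gives
$$\alpha\text{ succeeds}\iff p\in A_\alpha\text{ and }G_\alpha\text{ is good for }N. \tag{1}$$

The first candidate stays first when other candidates are removed. So, for $\alpha\le\beta\le\gamma$ in $N$,
$$p^\alpha_n\in A_\beta\ \Longrightarrow\ p^\beta_i=p^\alpha_i\text{ for all }i\le n. \tag{2}$$

### The condition

Let $q(\alpha)$ be trivial for $\alpha\notin N$. For $\alpha\in N\cap\gamma$, let $q(\alpha)$ be a $P_\alpha$-name for a member of $\dot Q_\alpha$ such that the following is forced:
$$\text{if $\alpha$ succeeds, then }\ q(\alpha)\le p^\alpha_{e(\alpha)}(\alpha)\ \text{ and }\ q(\alpha)\Vdash\dot G(\alpha)\text{ is good for }N[G_\alpha]. \tag{3}$$

Such a name exists by the maximal principle. Indeed, if $\alpha$ succeeds, then $N[G_\alpha]$ is good by (1), it contains $p^\alpha_{e(\alpha)}(\alpha)$, and $Q_\alpha$ is preserving. The support of $q$ is countable, so $q\in P$.

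### The verification

Let $G$ be generic with $q\in G$. By (3), for $\alpha\in N\cap\gamma$,
$$\alpha\text{ succeeds}\ \Longrightarrow\ p^\alpha_{e(\alpha)}\in A_{\alpha+1}. \tag{4}$$
We show by induction that every $\lambda\in N$ with $\lambda\le\gamma$ succeeds.

*Case $\lambda=0$.* This follows from (1), since $N$ is good.

*Case $\lambda=\alpha+1$.* Here $\alpha\in N$, so $\alpha$ succeeds. By (1) and (3), $G_\lambda=G_\alpha*G(\alpha)$ is good for $N$. By (4), $p\in A_\lambda$. So $\lambda$ succeeds by (1).

*Case $\lambda$ a limit.* Fix $n$. Choose $\alpha\in N\cap\lambda$ above the finitely many $\beta\in N\cap\lambda$ with $e(\beta)<n$, and put $r=p^\alpha_n$. It suffices to show that $r\in A_\lambda$, since then $p^\lambda_n$ is defined by (2).

Suppose not. By (0), there is a least $\beta<\lambda$ with $r(\beta)\notin G(\beta)$, and $\beta\ge\alpha$. Also $\beta\in\operatorname{supp}(r)\subseteq N$, because the support is a countable member of $N$. Thus $\beta$ succeeds, $e(\beta)\ge n$, and $r\in A_\beta\setminus A_{\beta+1}$. But (2) and (4) give
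$$r=p^\beta_n\ \ge\ p^\beta_{e(\beta)}\in A_{\beta+1},$$
so $r\in A_{\beta+1}$, a contradiction.

In particular, $\gamma$ succeeds. By (1), $q$ forces that $p\in\dot G$ and that $\dot G$ is good for $N$. Any common extension of $p$ and $q$ is as required. ∎

## 4. Proof of (C)

We need the following well-known observation.

**Lemma 3.** Let $N$ be a model and $\delta=N\cap\omega_1$. Then $T$ is Souslin if and only if every $b_t$ with $t\in T_\delta$ meets every dense open subset of $T$ in $N$.

*Proof.* Suppose $T$ is Souslin. A dense open set in $N$ contains a maximal antichain in $N$. This antichain is countable, so it lies below level $\delta$. Hence every $t\in T_\delta$ lies above one of its members.

Conversely, let $A\in N$ be a maximal antichain. Applying the hypothesis to its upward closure shows that every $t\in T_\delta$ lies strictly above a member of $A$. So $A$ lies below level $\delta$ and is countable. By elementarity, $T$ has no uncountable antichain. Being normal, it then has no uncountable chain. ∎

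Now take $Y=T$. By Lemma 3, a model $N$ with $N\cap\omega_1\in S$ is good exactly when $T$ is Souslin. So a proper forcing that keeps $T$ Souslin is preserving, as witnessed by any $N$-generic condition. A forcing with $\mathrm{Pr}^2_S$ is preserving by (A). By (B), the iteration in (C) is therefore preserving.

Given a condition $p$, choose a model $N\ni p$ with $N\cap\omega_1\in S$. It is good, so some $q\le p$ forces that $N[\dot G]$ is good. Hence $q$ forces that $T$ is Souslin. ∎

This completes the proof of Theorem 1. The remaining sections are complements.

## 5. The additional clause of [MS, Theorem 4.2]

Let $S$ be stationary. The tree $T$ is *$(Y,S)$-proper* if every model $N$ with $N\cap\omega_1\in S$ is good [MS, Definition 1.14]. The clause in question asserts that this remains true after an iteration of proper preserving forcings. The correct statement is as follows.

**Proposition 4.** Suppose $T$ is $(Y,S)$-proper and $P$ is preserving. Then in every $P$-extension, each $x\in H(\chi)$ belongs to a good model. If $T_\delta\subseteq Y$ for stationarily many $\delta\in S$, then $T$ is Souslin, and hence $(Y,S)$-proper, in the extension.

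*Proof.* Given $p$ and a name $\dot x\in H(\chi)$, choose a model $N\ni p,\dot x$ with $\delta=N\cap\omega_1\in S$. Some $q\le p$ forces that $N[\dot G]$ is good, and this model contains the value of $\dot x$. For the second assertion, also arrange $T_\delta\subseteq Y$ and apply Lemma 3. ∎

The first conclusion corresponds to "covering" in [MS, Definition 4.3], which is what the argument there yields. It cannot in general be strengthened to $(Y,S)$-properness, even for an iteration of length one.

**Proposition 5.** Assume $\diamondsuit$. There are a Souslin tree $T$, a set $Y\subseteq T$, and a ccc $(T,Y,\omega_1)$-preserving forcing in which some condition forces that $T$ is not $(Y,\omega_1)$-proper.

*Proof.* We use two published results.

- Under $\diamondsuit$, there is a normal Souslin tree $T$ such that forcing with $T$ adds exactly one cofinal branch to $T$ [FH, Theorem 2.5].
- The finite antichains of a tree with no uncountable chain, ordered by reverse inclusion, form a ccc forcing [BMR].

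Take such a $T$, and let $P$ be its forcing of finite antichains. Choose one node $t_\delta$ on each level, and let $Y=\{t_\delta:\delta<\omega_1\}$. By Lemma 3, $T$ is $(Y,\omega_1)$-proper in $V$.

*The forcing $P$ is preserving.* Let $N$ be a model, $\delta=N\cap\omega_1$, and $p\in P\cap N$. Choose $s<_Tt_\delta$ of greater height than every member of $p$. Let $q=p$ if $s$ lies above a member of $p$, and $q=p\cup\{s\}$ otherwise. In either case $q$ contains a node $u<_Tt_\delta$.

After forcing with the cone $T^u$ above $u$, the nodes incomparable with $u$ contain no uncountable chain. So $P{\restriction}q$ remains ccc. Therefore $T^u\times(P{\restriction}q)$ is ccc, and $q$ forces that $T^u$ is Souslin. Since $P$ is ccc, it forces $N[\dot G]\cap V=N$. The first argument of Lemma 3, applied to $T^u$, now shows that $q$ forces $N[\dot G]$ to be good.

*The property fails in some extension.* Some condition forces that $Z=\{\delta:\{t_\delta\}\in\dot G\}$ is stationary. Otherwise, by the ccc, some club $C\in V$ would be forced to miss $Z$. This is refuted by the condition $\{t_\delta\}$ for any $\delta\in C$.

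Work in an extension where $Z$ is stationary. Let $E$ be the upward closure of the maximal antichain $\bigcup G$. Then $E$ is dense open, and $b_{t_\delta}\cap E=\emptyset$ for every $\delta\in Z$. So none of the stationarily many models $M\ni E$ with $M\cap\omega_1\in Z$ is good. ∎

## 6. The standard examples

In [MS, §2], concrete iterands are treated by constructing strategies or by creature combinatorics. Lemma 2 handles the usual examples uniformly. The underlying idea, that a Souslin tree adds no reals and so does not change these forcings, may well be folklore.

We use two clauses of Baumgartner's Axiom A [Ba], for relations $\le_n$ contained in $\le$:

1. Every sequence with $p_{n+1}\le_np_n$ for all $n$ has a lower bound.
2. For every dense $C\subseteq P$, every $r\in P$ and every $n$, some countable subset of $C$ is predense below some $r'\le_nr$.

**Proposition 6.** Suppose $P$ satisfies clauses 1 and 2. Suppose also that clause 2 remains true, for the same $P$ and $\le_n$, in every generic extension with no new $\omega$-sequences of ordinals. Then $P$ is $(T,Y,S)$-preserving for all $T$, $Y$ and $S$.

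*Proof.* Let $N$ be a good model containing $\langle\le_n:n<\omega\rangle$. We claim that for each test $D[b]$, each $r\in P\cap N$ and each $n$, there is $r'\le_nr$ in $N$ below which $D[b]$ is predense. Given the claim, clause 1 yields an extension of any $p\in P\cap N$ that forces $\dot G$ to meet every test. Lemma 2(b) then finishes the proof.

Put $D^s=\{u:(u,s)\in D\}$. If $b=T\cap N$, apply clause 2 in $N$ to $\bigcup_{s\in T}D^s$.

Suppose $b=b_t$. Let $E$ be the set of nodes $s$ such that some countable subset of $D^s$ is predense below some $r'\le_nr$. Let $F$ be the set of nodes forcing that $T$ adds a new function $\omega\to\omega_1$. Both sets are open and belong to $N$.

If a $V$-generic branch $c$ misses $F$, then $V[c]$ has no new $\omega$-sequences of ordinals, since $|T|=\aleph_1$. Apply clause 2 in $V[c]$ to the dense set $\bigcup_{s\in c}D^s$. The resulting countable subset is a countable set of $V$ and is contained in a single $D^s$ with $s\in c$. So $c$ meets $E$. It follows that $E\cup F$ is dense, and therefore $b_t$ meets it.

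However, $b_t$ misses $F$. A node of $F\cap N$ forces some name $\dot f\in N$ to be a new function $\omega\to\omega_1$, whereas $t$ decides every value of $\dot f$ because $N$ is good. So there is $s\in b_t\cap E$. Choose the witnessing $r'$ and countable set in $N$. That set is contained in $D^s\cap N\subseteq D[b_t]$, which proves the claim. ∎

The hypothesis holds whenever conditions are coded by reals, the forcing and its orders are projectively defined, and Axiom A is provable for them in ZFC. This covers Sacks, Laver and Mathias forcing, as well as the two principal examples of [MS], Miller and Blass–Shelah forcing (see [Ba] and [BJ, Ch. 7] for Axiom A). By (B) and Lemma 3, every countable support iteration of these forcings preserves every Souslin tree.
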